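\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dg}{\dagger}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Nonequilibrium density matrix of interacting electrons\\ at arbitrary interaction and coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reduced density matrix of a finite system of interacting electrons placed between wide-band reservoirs with arbitrary positive temperatures and arbitrary chemical potentials. The steady state is known explicitly for quadratic Hamiltonians. With interactions, relaxation to it has been proved when either the interaction or the coupling to the reservoirs is small. We remove both restrictions. We prove that all initial states relax to one steady state if and only if no nontrivial operator commutes with the system Hamiltonian and with the contact operators. The reduced density matrix then converges exponentially fast, and its limit is strictly positive and real-analytic in the interaction strength. We give a formula for this limit that converges at any interaction strength and whose first term is the known Gaussian density matrix. The Anderson dot and interacting wires serve as examples.
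\end{abstract}

\section{Introduction}
\label{sec:intro}

In thermal equilibrium a single rule, that of Gibbs, gives the density matrix of a quantum system however strongly its particles interact. No rule of comparable reach is available for a system that carries a current between reservoirs. One has to follow the coupled dynamics to long times, show that a nonequilibrium steady state (NESS) is reached, and then identify it. The standard formalisms for interacting conductors \cite{MW,Hershfield} take the first two steps for granted.

The program can be carried out for quadratic Hamiltonians \cite{DharSen,AJPP}. Dhar, Saito and H\"anggi \cite{DSH} obtained the reduced density matrix of the NESS in this case. For electrons it is a Gaussian operator $\rho_S\propto\exp(-\sum c_l^\dg {\bm A}_{lm}c_m)$, with the matrix ${\bm A}$ fixed by one-particle Green functions.

For interacting systems the proofs known to us require a small parameter. One line of work treats small system--reservoir coupling by spectral methods \cite{JP,MMS}; see \cite{BBJPP} for a recent review. A second line allows finite coupling and proves convergence of the expansion in a sufficiently small interaction \cite{FMU,JOP,MCP,CMP}. The results closest to ours are those of Moldoveanu, Cornean and Pillet \cite{MCP,CMP}, which concern tight-binding leads. These authors also conjectured that time-averaged currents converge at any interaction strength \cite{MCP}.

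Strong interactions have been approached by other means. Scattering eigenstates have been constructed for an integrable model \cite{MA}, and the long-time limit of the Kondo model has been analyzed order by order \cite{DA}. For the Anderson dot, high orders of the Keldysh series have been computed and resummed beyond their radius of convergence \cite{Profumo,Bertrand}. That method assumes that a steady state is reached and that it can be continued analytically from zero interaction to the value of interest.

Here we treat an arbitrary number-conserving Hamiltonian on finitely many orbitals, coupled with arbitrary strength to wide-band reservoirs at positive temperatures. We give a necessary and sufficient condition for relaxation to a unique NESS, and we show that the relaxation is exponential. We then prove that the density matrix has no singularity at real values of the interaction strength. This yields an explicit formula that extends the electronic result of \cite{DSH}, for such reservoirs, to all interactions. It also establishes, for the density matrix, both assumptions of the resummation method.

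The idea of the proof is as follows. At infinite temperature wide-band reservoirs generate an exactly Markovian dynamics, a fact used by Saptsov and Wegewijs as the starting point of a perturbation theory \cite{SW}. At any positive temperature, finitely many incoming modes look infinitely hot with nonzero probability, and such a fluctuation erases the memory of the system. We turn this into a lower bound of Doeblin type and conclude as in the zero--two law for Markov operators \cite{OS}. The view of the system as driven by an incoming stream of modes is that of the scattering theory of quantum Markov chains \cite{KM}. For the rate we use the Matsubara decomposition that underlies the hierarchical equations of motion \cite{JZY}; spectra of such hierarchies are studied in \cite{Vadimov}.

Section~\ref{sec:ness} defines the model and constructs the NESS. Section~\ref{sec:explicit} derives the exponential relaxation and the explicit formula. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:concl} discusses the scope of the results. Three properties of the reservoir state are proved in the Appendix.

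\section{Construction of the steady state}
\label{sec:ness}

We first set up the dynamics and state the main result. The proof then proceeds from infinite to finite temperature. Units are such that $\hbar=k_B=1$.

\subsection{Model and quantum Langevin dynamics}

The system has $N$ fermionic modes $c_l$, where $l$ includes spin. They generate the algebra $\cA$ of all $D\times D$ matrices, $D=2^N$. The reservoirs consist of $M$ channels, labeled by $a$, and
\begin{align}
\cH&=\cH_S+\sum_a\int d\omega\,\omega\,\psi_a^\dg(\omega)\psi_a(\omega)
+i\sum_a\int\frac{d\omega}{\sqrt{2\pi}}\,\bigl[d_a^\dg\psi_a(\omega)-\psi_a^\dg(\omega)d_a\bigr],\nonumber\\
\cH_S&=\sum_{lm}{\bm h}_{lm}c_l^\dg c_m+UW,\qquad d_a=\sum_l {\bm V}^*_{la}\,c_l .
\label{ham}
\end{align}
Here $U$ is real and $W\in\cA$ is any Hermitian operator that conserves particle number. We call the $d_a$ contact operators. With $v_a$ the columns of ${\bm V}$, we put ${\bm\Gamma}_a=v_av_a^\dg/2$, ${\bm\Gamma}=\sum_a{\bm\Gamma}_a$ and ${\bm K}=i{\bm h}+{\bm\Gamma}$. As usual \cite{GC}, the wide-band model is defined by the Langevin equation
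\begin{equation}
\dot c=-{\bm K}c+iU[W,c]+{\bm V}\xi(t),\qquad
\xi_a(s)=\int\frac{d\omega}{\sqrt{2\pi}}\,e^{-i\omega s}\psi_a(\omega).
\label{langevin}
\end{equation}
The field $\xi_a(s)$ describes the electrons that reach the system at time $s$. It obeys $\{\xi_a(s),\xi_{a'}^\dg(s')\}=\delta_{aa'}\delta(s-s')$.

Equation (\ref{langevin}) can be solved in terms of bounded operators. For $u=(x,f)$ in $\mathfrak h=\mathbb C^N\oplus L^2(\mathbb R_+;\mathbb C^M)$ define the Majorana operator
\[
\gamma(u)=\sum_l x_lc_l^\dg+\sum_a\int ds\,f_a(s)\xi_a^\dg(s)+{\rm h.c.},\qquad \gamma(u)^2=\|u\|^2 .
\]
Let $\cO$ be the $C^*$-algebra generated by these operators. Let $\cF(I)$ be the algebra of the fields $\xi_a(s)$ with $s\in I$, and let $\cF=\cF(\mathbb R_+)$. We write $\theta_t$ for the shift $f(s)\to f(s-t)$ and for the induced map on fields. At $U=0$ the Heisenberg evolution is $\alpha^0_t(\gamma(u))=\gamma(w_tu)$, where
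\begin{equation}
w_t(x,f)=\bigl(e^{-{\bm K}^\dg t}x,\;k_tx+\theta_tf\bigr),\qquad
(k_tx)(s)=1_{[0,t]}(s)\,{\bm V}^\dg e^{-{\bm K}^\dg(t-s)}x .
\label{wt}
\end{equation}
Since ${\bm K}+{\bm K}^\dg={\bm V}{\bm V}^\dg$, the $w_t$ form a semigroup of isometries. With $W(s)=\alpha^0_s(W)$, the full evolution is the norm-convergent series
\begin{equation}
\alpha_t(A)=\sum_{n\ge0}(iU)^n\int_{0<s_1<\dots<s_n<t}d^ns\;
[W(s_1),[\dots[W(s_n),\alpha^0_t(A)]\dots]] .
\label{dyson}
\end{equation}
This is $\alpha_t^0$ followed by conjugation with the unitary interaction-picture propagator. The $\alpha_t$ therefore form a semigroup of $*$-endomorphisms of $\cO$. Its generator does not depend on how $\cH_S$ is divided between ${\bm h}$ and $UW$. Because $W(s)$ is even and contains only fields with arrival times in $[0,s]$, we have
\begin{equation}
\alpha_t(\cA)\subset\cA\vee\cF([0,t]),\qquad \alpha_t(b)=\theta_t(b)\quad\text{for } b\in\cF ,
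\label{causal}
\end{equation}
where $\vee$ denotes the generated algebra.

We shall also need normalized partial traces \cite{AM}. For a closed subspace $\mathfrak g\subset\mathfrak h$, expand an operator in Majorana monomials of an orthonormal basis adapted to $\mathfrak g\oplus\mathfrak g^\perp$, and drop every monomial with a factor from $\mathfrak g^\perp$. This defines a conditional expectation $E_{\mathfrak g}$ of norm one. We write $E_S$ for the one onto $\cA$. Every $A\in\cO$ has an expansion
\begin{equation}
A=\sum_m m\,b_m,\qquad b_m\in\cF,\quad \|b_m\|\le\|A\| ,
\label{expand}
\end{equation}
where $m$ runs over the $D^2$ Majorana monomials of the system, including $m=1$. The bound holds because $b_m$ is the partial trace of $m^\dg A$ over the system. Finally, let $\mathfrak d\subset\mathfrak h$ have finite dimension $n$, and let $e$ run over its $4^n$ Majorana monomials. Then
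\begin{equation}
E_{\mathfrak d^\perp}(X)=4^{-n}\sum_e e^\dg Xe\qquad\text{for even }X.
\label{twirl}
\end{equation}
Indeed, conjugation by $e$ multiplies an even monomial by $-1$ once for each factor that it shares with $e$.

\subsection{Initial states and the main result}

Channel $a$ has temperature $T_a>0$, chemical potential $\mu_a$ and Fermi function $n_a(\omega)$. Let $\Omega$ be the product of these thermal states with the maximally mixed state of the system. It is the Gaussian state with two-point function
\begin{equation}
g(u,u')=\Omega\bigl(\gamma(u)\gamma(u')\bigr)=\Re\langle u,u'\rangle+i\Im\langle f,Bf'\rangle ,
\label{twopoint}
\end{equation}
where $B$ multiplies channel $a$ by $1-2n_a(\omega)=\tanh[(\omega-\mu_a)/2T_a]$. In the notation of Eq.~(\ref{expand}), $\Omega(A)=\Omega(b_1)$.

We call a state $\varphi$ on $\cO$ \emph{admissible} if it vanishes on odd operators and is normal with respect to $\Omega$, that is, given by a density matrix on the GNS Hilbert space of $\Omega$. The product of any even system density matrix with the thermal reservoirs is admissible. So are correlated states obtained from such products by local operations. We use three standard facts \cite{BR}:
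\begin{itemize}
\item An admissible state is a norm limit of finite sums $\sum_i\Omega(y_i^\dg\,\cdot\,y_i)$, where the $y_i$ are polynomials of definite parity in operators $\gamma(x,f)$ with compactly supported $f$.
\item Norm limits of normal functionals are normal, as are the positive and negative parts of a Hermitian normal functional.
\item A positive functional bounded by a multiple of $\Omega$ is normal.
\end{itemize}
The state at time $t$ is $\varphi_t=\varphi\circ\alpha_t$. Its restriction to $\cA$ defines the reduced density matrix $\rho_S(t)$. The only condition on the system is one of irreducibility:
\begin{quote}
(I) Every operator in $\cA$ that commutes with $\cH_S$ and with all $d_a$ and $d_a^\dg$ is a multiple of the identity.
\end{quote}

\begin{result}
If {\rm (I)} holds, there is an admissible stationary state $\varphi_*$ such that
\begin{equation}
\lim_{t\to\infty}\|\varphi_t-\varphi_*\|=0\qquad\text{for every admissible }\varphi .
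\label{main}
\end{equation}
Its reduced density matrix $\rho_S$ is strictly positive. If {\rm (I)} fails, the system has a conserved observable that is not a multiple of the identity, and it never forgets its initial state.
\end{result}

Products $\alpha_{t_1}(A_1)\cdots\alpha_{t_k}(A_k)$ belong to $\cO$. Equation (\ref{main}) thus also gives the convergence of all multi-time Green functions of the system.

\subsection{Reservoirs at infinite temperature}

In this subsection we take ${\bm h}=0$ and put all of $\cH_S$ into the interaction. Choose the $2N$ system Majorana operators $\gamma_j=\gamma(x_j,0)$ so that ${\bm\Gamma}x_j=\Gamma_jx_j$. By Eq.~(\ref{wt}),
\[
\alpha^0_t(\gamma_j)=e^{-\Gamma_jt}\gamma_j+\gamma(0,k_tx_j),
\]
and the vectors $k_tx_j$ are mutually orthogonal for $\Re\langle\cdot,\cdot\rangle$. Let $\mathcal D$ multiply each monomial $m$ by the sum of the $\Gamma_j$ of its factors. It follows that $E_S\alpha_t^0=e^{-t\mathcal D}E_S$. Since $E_S$ commutes with $[\cH_S,\cdot\,]$, Eq.~(\ref{dyson}) gives
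\begin{equation}
E_S\,\alpha_t=e^{t\mathcal L}E_S,\qquad \mathcal L=i[\cH_S,\cdot\,]-\mathcal D .
\end{equation}
This is the infinite-temperature semigroup of \cite{SW}. We claim that (I) implies
\begin{equation}
\lim_{t\to\infty}\|E_S\,\alpha_t(m)\|=0\qquad\text{for every monomial } m\ne1 .
\label{hot}
\end{equation}

The map $\mathcal L$ preserves the traceless operators. In the Hilbert--Schmidt product, $\Re\langle A,\mathcal LA\rangle=-\langle A,\mathcal DA\rangle\le0$. It is thus enough to exclude a traceless eigenvector $A$ with a purely imaginary eigenvalue $i\nu$. Such an $A$ can be taken of definite parity, and it satisfies $\mathcal DA=0$ and $[\cH_S,A]=\nu A$. It contains only those $\gamma_j$ with $\Gamma_j=0$, and these anticommute with all $d_a,d_a^\dg$.

Put $Q=A$ if $A$ is even and $Q=PA$ if $A$ is odd, where $P$ is the parity operator of the system. Then $Q$ commutes with all $d_a,d_a^\dg$, and $[\cH_S,Q]=\nu Q$. By (I), $Q^\dg Q$ is a scalar, so $Q$ is proportional to a unitary. Hence $\nu\Tr Q^\dg Q=\Tr Q^\dg[\cH_S,Q]=0$. So $\nu=0$, and $Q$ is a scalar by (I). This is impossible for $A\neq0$, because $Q$ is either traceless or odd. Equation (\ref{hot}) follows.

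The last statement of Result 1 can be settled here as well. The operators commuting with $\cH_S,d_a,d_a^\dg$ form a gauge-invariant $*$-algebra, so they are spanned by operators of definite charge. If $Q\neq0$ has nonzero charge, it is nilpotent, and then $Q^\dg Q$ is not a scalar. When (I) fails, the algebra therefore contains a Hermitian non-scalar $Q$ of charge zero. Being even and commuting with the contact operators, $Q$ contains no $\gamma_j$ with $\Gamma_j>0$. Thus $\alpha^0_t(Q)=Q$, and Eq.~(\ref{dyson}) gives $\alpha_t(Q)=Q$.

\subsection{A lower bound on the evolved state}

We now return to the actual temperatures. Extend $\Omega$ to $\cA\vee\cF(\mathbb R)$ by Eq.~(\ref{twopoint}), and let $\theta_s$ act trivially on $\cA$. The Appendix proves the following properties.
\begin{itemize}
\item[(P1)] Every element of $\cA\vee\cF(\mathbb R)$ can be approximated in norm by elements $z$ for which there is a constant $C_0=C_0(z)$ with
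\[
\Omega\bigl(\theta_s(z)^\dg\,Y\,\theta_s(z)\bigr)\le C_0\,\Omega(Y)\qquad\text{for all } Y\ge0 \text{ and all } s.
\]
The approximation preserves parity and membership in $\cF(\mathbb R)$.
\item[(P2)] For admissible $\varphi$, $\varphi(\theta_sb)\to\Omega(b)$ as $s\to\infty$, uniformly in $b\in\cF$ with $\|b\|\le1$.
\item[(P3)] $\Omega\circ\alpha_t\le D^2\,\Omega$, and $\varphi_t$ is admissible whenever $\varphi$ is.
\end{itemize}

We first compare the actual evolution with one in which the incoming electrons have been altered. Let $e\in\cF$ be a Majorana monomial and let $\eta>0$. There is a constant $C$, \emph{independent of the initial state}, such that for every admissible $\varphi$ and all sufficiently large $s$,
\begin{equation}
\varphi_s(e^\dg Xe)\le C\,\varphi_s(X)+\eta\qquad\text{for all } X\in\cO,\ 0\le X\le1 .
\label{alter}
\end{equation}

To prove this, put $\delta=\sqrt\eta/2$. Use (P1) to choose $z\in\cF(\mathbb R)$ of the same parity as $e$, with $\|z-e\|\le\delta$. Let $|\Omega\rangle$ be the GNS vector of the extended state, let $y\in\cO$ have definite parity, and put $Z=\alpha_s(X)^{1/2}$. By Eq.~(\ref{causal}),
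\[
\Omega\bigl(y^\dg\alpha_s(e^\dg Xe)y\bigr)=\bigl\|Z\,\theta_s(e)\,y|\Omega\rangle\bigr\|^2 .
\]
Fields with disjoint supports anticommute. Hence $\|\theta_s(z)y\mp y\theta_s(z)\|\to0$, with the sign fixed by the parities. Using $\|Z\|\le1$ and then (P1), we find
\[
\bigl\|Z\theta_s(e)y|\Omega\rangle\bigr\|
\le\bigl\|Zy\,\theta_s(z)|\Omega\rangle\bigr\|+\delta\bigl\|y|\Omega\rangle\bigr\|+o(1)
\le\sqrt{C_0}\,\bigl\|Zy|\Omega\rangle\bigr\|+\delta\bigl\|y|\Omega\rangle\bigr\|+o(1),
\]
where $o(1)$ is uniform in $X$. For a state $\varphi'=\sum_i\Omega(y_i^\dg\cdot y_i)$, squaring and summing over $i$ gives
\[
\varphi'_s(e^\dg Xe)\le2C_0\,\varphi'_s(X)+2\delta^2+o(1).
\]
Choosing $\varphi'$ with $\|\varphi-\varphi'\|\le\delta^2/(1+2C_0)$ proves Eq.~(\ref{alter}) with $C=2C_0$.

We can now derive the central estimate. For every $\eta>0$ there is a constant $C$ such that, for every admissible $\varphi$ and all sufficiently large $t$,
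\begin{equation}
\Omega(A)\le C\,\varphi_t(A)+5\eta\qquad\text{for all }A\in\cO,\ 0\le A\le1 .
\label{doeblin}
\end{equation}
How large $t$ must be depends on $\varphi$, but $C$ does not.

By Eq.~(\ref{hot}) there is a time $t_0$ with $\sum_{m\ne1}\|E_S\alpha_{t_0}(m)\|\le\eta$. By Eq.~(\ref{causal}) there are a finite-dimensional space $\mathfrak d\subset L^2([0,t_0];\mathbb C^M)$ and operators $z_m$, built from the system and the modes in $\mathfrak d$, with $\sum_{m\neq1}\|\alpha_{t_0}(m)-z_m\|\le\eta$. Neither choice involves $A$ or $\varphi$.

We may take $A$ even. Equations (\ref{causal}) and (\ref{expand}) give
\[
X:=\alpha_{t_0}(A)=\theta_{t_0}(b_1)+\sum_{m\ne1}\alpha_{t_0}(m)\,\theta_{t_0}(b_m).
\]
The factors $\theta_{t_0}(b_m)$ contain no mode of $\mathfrak d$, and $E_{\mathfrak d^\perp}(z_m)=E_S(z_m)$. Therefore
\begin{equation}
\|E_{\mathfrak d^\perp}(X)-\theta_{t_0}(b_1)\|
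\le\sum_{m\ne1}\Bigl(\|E_S\alpha_{t_0}(m)\|+2\|\alpha_{t_0}(m)-z_m\|\Bigr)\le3\eta .
\label{erase}
\end{equation}
By Eq.~(\ref{twirl}), $E_{\mathfrak d^\perp}(X)$ is an average of finitely many operators $e^\dg Xe$. Let $C$ be the largest of their constants in Eq.~(\ref{alter}). Using in turn (P2), Eq.~(\ref{erase}) and Eq.~(\ref{alter}), we obtain for large $s$
\[
\Omega(A)=\Omega(b_1)\le\varphi_s(\theta_{t_0}b_1)+\eta
\le\varphi_s(E_{\mathfrak d^\perp}X)+4\eta\le C\varphi_s(X)+5\eta .
\]
Since $\varphi_s(X)=\varphi_{s+t_0}(A)$, this is Eq.~(\ref{doeblin}).

\subsection{Convergence to the steady state}

Take $5\eta=1/4$ in Eq.~(\ref{doeblin}). For two admissible states $\varphi,\varphi'$, large $t$ and all $0\le A\le1$,
\[
\varphi_t(1-A)+\varphi'_t(A)\ge\epsilon,\qquad \epsilon=\frac1{2C}.
\]
Hence $\|\varphi_t-\varphi'_t\|=2\sup_{0\le A\le1}[\varphi_t(A)-\varphi'_t(A)]\le2(1-\epsilon)$.

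Let $\chi$ be a difference of two admissible states. The norm $\|\chi_t\|$ does not increase with $t$; call its limit $\Delta(\chi)$. The positive and negative parts of $\chi$ are both $\|\chi\|/2$ times an admissible state. The bound just obtained therefore gives $\Delta(\chi)\le(1-\epsilon)\|\chi\|$. By (P3) the same applies to $\chi_s$, so
\begin{equation}
\Delta(\chi)=\Delta(\chi_s)\le(1-\epsilon)\|\chi_s\|\;\longrightarrow\;(1-\epsilon)\Delta(\chi)\qquad(s\to\infty).
\end{equation}
Thus $\Delta(\chi)=0$: any two admissible states merge.

Next, the averages $t^{-1}\int_0^t\Omega\circ\alpha_s\,ds$ have a weak-$*$ limit point $\varphi_*$ as $t\to\infty$. It is even and stationary, and by (P3)
\begin{equation}
\varphi_*\le D^2\,\Omega .
\label{dominated}
\end{equation}
It is therefore admissible, and the choice $\chi=\varphi-\varphi_*$ proves Eq.~(\ref{main}).

Finally, apply Eq.~(\ref{doeblin}) to $\varphi_*$ with $5\eta<1/D$, taking for $A$ any rank-one projection in $\cA$. Since $\Omega(A)=1/D$, we get $\Tr\rho_SA>0$. This completes the proof of Result 1.

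The argument used only that $0<n_a(\omega)<1$ almost everywhere. Result 1 therefore also holds for nonthermal distributions with this property.

\section{Relaxation rate and explicit density matrix}
\label{sec:explicit}

We now use the analytic form of the Fermi function. It allows us to represent the exact reduced dynamics by a generator with discrete spectrum.

\subsection{Representation by a compact semigroup}

We shall construct a Hilbert space $\mathfrak F$ with a unit vector $|0\rangle$, a linear map $A\mapsto|A\rangle$ from polynomials in the $\gamma(u)$ into $\mathfrak F$, and operators $L(U)=L_0+iU\mathcal W$ with $\mathcal W$ bounded. For the product initial state with system density matrix $\rho$ there is a bounded functional $\langle\rho|$ such that
\begin{equation}
\Tr[\rho_S(t)A]=\langle\rho|\,e^{tL(U)}|A\rangle,\qquad A\in\cA .
\label{rep}
\end{equation}
Moreover, $e^{tL(U)}$ is compact for all $t>0$ and all complex $U$.

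Regard $\mathfrak h$ as a real Hilbert space. Wick ordering with respect to $g$ identifies the polynomials with the complexified exterior algebra over $\mathfrak h$, through ${:}\gamma(u_1)\cdots\gamma(u_n){:}\leftrightarrow u_1\wedge\dots\wedge u_n$. Write $\iota[l]$ for contraction with a linear functional $l$, and $\Lambda(w)$ for the map that applies $w$ to each factor. Wick's theorem gives three rules.
\begin{itemize}
\item[(a)] $\Omega$ selects the component of degree zero.
\item[(b)] Left multiplication by $\gamma(u)$ acts as $u\wedge{}+\iota[g(u,\cdot)]$. Right multiplication acts as $(u\wedge{}-\iota[g(\cdot,u)])(-1)^{\rm deg}$.
\item[(c)] $\alpha_t^0$ acts as $\Lambda(w_t)\,e^{\partial_t}$. Here $\partial_t$ contracts one pair of factors with the antisymmetric form $\delta g_t(u,u')=g(w_tu,w_tu')-g(u,u')$.
\end{itemize}
In (c), the factor $e^{\partial_t}$ converts ordering with respect to $g$ into ordering with respect to $g(w_t\cdot,w_t\cdot)$. Since $B$ commutes with shifts,
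\begin{equation}
\delta g_t(u,u')=i\Im\bigl[\langle k_tx,Bk_tx'\rangle+\langle k_tx,B\theta_tf'\rangle+\langle\theta_tf,Bk_tx'\rangle\bigr].
\label{dg}
\end{equation}

The functions $f,f'$ enter Eq.~(\ref{dg}) only through a sequence of Laplace transforms. Indeed, for $s<s'$ the kernel of $B$ in channel $a$ is
\[
\frac{iT_a\,e^{i\mu_a(s'-s)}}{\sinh\pi T_a(s'-s)}=2iT_a\sum_{n\ge0}e^{-\lambda_{an}(s'-s)},\qquad
\lambda_{an}=(2n+1)\pi T_a-i\mu_a .
\]
Define $R:\mathfrak h\to\mathfrak k=\mathbb C^N\oplus\ell^2$ by
\begin{equation}
R(x,f)=(x,Rf),\qquad (Rf)_{an}=\int_0^\infty ds\,e^{-\lambda_{an}s}f_a(s).
\end{equation}
The Gram matrix of the exponentials is $[2\pi T_a(n+n'+1)]^{-1}$, so $R$ is bounded by Hilbert's inequality. Its adjoint is injective by the uniqueness of power series, so its range is dense. We then have
\begin{equation}
\langle k_tx,B\theta_tf'\rangle=\sum_{a,n}2iT_a\,p_{an}\,(Rf')_{an},\qquad
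p_{an}=\int_0^tds\,e^{-\lambda_{an}s}\,(k_tx)^*_a(t-s),
\label{cross}
\end{equation}
with $\|p\|_{\ell^2}\le\|R\|\,\|x\|$. Equation (\ref{cross}) follows from the kernel when $f'$ vanishes near $0$, and by continuity in general.

Regard $\mathfrak k$ too as a real Hilbert space, and let $\mathfrak F$ be the fermionic Fock space over its complexification, with vacuum $|0\rangle$. Define $|A\rangle$ by Wick ordering $A$ and applying $\Lambda(R)$. These vectors are dense, and the identity is mapped to $|0\rangle$. Fermionic creation and annihilation operators are bounded, so the rules above pass to $\mathfrak F$ as follows.

First, for $u=(x,0)$ the functionals in (b) involve only the system component. Left and right multiplication by elements of $\cA$ thus become bounded operators. This defines $\mathcal W$ through $\mathcal W|A\rangle=|[W,A]\rangle$. Together with (a), it also defines the bounded functional $\langle\rho|A\rangle=D\,\Omega(\rho A)$, which is the product initial state.

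Second, by Eqs.~(\ref{dg}) and (\ref{cross}), $\delta g_t$ is a bounded form in $Ru$ and $Ru'$, uniformly in $t$. It vanishes when $x=x'=0$. Hence $\partial_t$ becomes a sum $\tilde\partial_t$ of $2N$ products of two annihilation operators, with norm bounded uniformly in $t$.

Third, $Rw_t=\tilde w_tR$, where
\begin{equation}
\tilde w_t(x,\zeta)=\bigl(e^{-{\bm K}^\dg t}x,\;Rk_tx+e^{-\lambda t}\zeta\bigr),\qquad \lambda={\rm Diag}(\lambda_{an}).
\label{wtilde}
\end{equation}
This is a contraction plus an operator of real rank at most $2N$ and norm at most $\|R\|$. At most $2N$ of its singular values exceed one, so $\|\Lambda(\tilde w_t)\|\le(1+\|R\|)^{2N}$. For $t>0$, $\tilde w_t$ is compact because $\Re\lambda_{an}\to\infty$. The singular values of $\Lambda(\tilde w_t)$ are the products of finitely many singular values of $\tilde w_t$ with distinct indices. Only finitely many such products exceed a given positive number, so $\Lambda(\tilde w_t)$ is compact too.

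It follows that $S_t=\Lambda(\tilde w_t)e^{\tilde\partial_t}$ is uniformly bounded, is compact for $t>0$, and satisfies $S_t|A\rangle=|\alpha^0_t(A)\rangle$. The semigroup law and strong continuity hold on the vectors $|A\rangle$, and hence on all of $\mathfrak F$. Let $L_0$ be the generator. The Dyson series of $L_0+iU\mathcal W$ agrees term by term with Eq.~(\ref{dyson}), which proves Eq.~(\ref{rep}). A bounded perturbation of the generator preserves compactness for $t>0$ \cite[Thm.~III.1.16]{EN}. This completes the construction.

\subsection{Exponential relaxation}

\begin{result}
For any $\cH_S$ there are $\kappa>0$ and finitely many real frequencies $\nu_k$ such that every product initial state gives
\begin{equation}
\rho_S(t)=\sum_k\rho_k\,e^{i\nu_kt}+O(e^{-\kappa t})
\label{quasi}
\end{equation}
with constant matrices $\rho_k$. If {\rm (I)} holds, then $\|\rho_S(t)-\rho_S\|\le Ce^{-\kappa t}$, with $C$ independent of the initial density matrix of the system.
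\end{result}

To see this, recall that the generator of a semigroup that is compact for $t>0$ has compact resolvent. Only finitely many eigenvalues, each of finite multiplicity, lie to the right of any vertical line. If the line $\Re z=-\kappa$ contains no eigenvalue, the semigroup equals the contribution of those to its right up to $O(e^{-\kappa t})$ \cite[Sec.~V.3]{EN}.

Choose $\kappa$ so that no eigenvalue of $L(U)$ has $-\kappa\le\Re z<0$. Up to $O(e^{-\kappa t})$, the right side of Eq.~(\ref{rep}) is then a finite sum of terms $t^je^{zt}$ with $\Re z\ge0$. The left side is bounded, so only terms with $j=0$ and $\Re z=0$ can occur. This is Eq.~(\ref{quasi}). Under (I) the left side converges by Result 1, so only the constant term remains. The bound is uniform in $\rho$ because the functionals $\langle\rho|$ are uniformly bounded.

Equation (\ref{quasi}) shows that the time average of every system observable, including every bond current, converges even when (I) fails. This is a wide-band counterpart of the conjecture in \cite{MCP}.

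\subsection{The density matrix at arbitrary interaction strength}

From now on we assume that ${\bm V}^\dg$ annihilates no eigenvector of ${\bm h}$. Equivalently, all eigenvalues of ${\bm K}$ have positive real part. This costs no generality. Condition (I) requires ${\bm V}\neq0$, and a suitable ${\bm h}$ is then obtained by moving quadratic terms into $UW$.

At $U=0$ the steady state $\langle\cdot\rangle_0$ is Gaussian. With ${\bm G}^\pm(\omega)=(\omega-{\bm h}\pm i{\bm\Gamma})^{-1}$, Eq.~(\ref{langevin}) gives the familiar correlations \cite{DharSen,DSH}
\begin{equation}
\langle c_{l'}^\dg(s')c_l(s)\rangle_0=\sum_a\int\frac{d\omega}{\pi}\,({\bm G}^+{\bm\Gamma}_a{\bm G}^-)_{ll'}\,n_a(\omega)\,e^{-i\omega(s-s')} .
\label{free}
\end{equation}
The same formula with $1-n_a$ in place of $n_a$ gives $\langle c_l(s)c_{l'}^\dg(s')\rangle_0$. Let $\rho^{(0)}$ be the Gaussian density matrix of \cite{DSH} built from Eq.~(\ref{free}). For $n\geq1$ define $\rho^{(n)}$ by
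\begin{equation}
\Tr[\rho^{(n)}A]=i^n\lim_{t\to\infty}\int_{-t<s_1<\dots<s_n<0}d^ns\;
\bigl\langle[W(s_1),[\dots[W(s_n),A]\dots]]\bigr\rangle_0 .
\label{coeff}
\end{equation}
By Wick's theorem the integrand is a finite sum of products of the functions (\ref{free}). These are the usual Keldysh coefficients.

\begin{result}
Condition {\rm (I)} holds for all but finitely many real $U$, and $\rho_S(U)$ extends to a function analytic in a neighborhood of the whole real axis. The limits {\rm (\ref{coeff})} exist. For every real $U$ at which {\rm (I)} holds,
\begin{equation}
\rho_S(U)=\lim_{\delta\downarrow0}\;\sum_{n=0}^\infty\frac{U^n}{(\delta n)!}\,\rho^{(n)} ,
\label{ML}
\end{equation}
where $x!$ is Euler's gamma function at $1+x$. Furthermore, for every $q<1$ sufficiently close to $1$ (depending on $U$),
\begin{equation}
\rho_S(U)=\rho^{(0)}+\sum_{k=1}^\infty\frac{q^k}{k!}\sum_{n=1}^k n!\,{k\brack n}\left(\frac{U}{|\ln(1-q)|}\right)^{n}\rho^{(n)} ,
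\label{geom}
\end{equation}
and the sum over $k$ converges geometrically. Here ${k\brack n}$ are the unsigned Stirling numbers of the first kind.
\end{result}

The proof has five steps.

\emph{(i) Irreducibility.} The assumption on ${\bm h}$ means that the vectors ${\bm h}^jv_a$ span $\mathbb C^N$. At $U=0$, repeated commutators of the $d_a$ with $\cH_S$ therefore span all $c_l$, and (I) holds. In general, (I) says that the linear map $Q\mapsto([\cH_S,Q],[d_a,Q],[d_a^\dg,Q])$ has rank $D^2-1$. A minor of that size which is nonzero at $U=0$ is a polynomial in $U$, and it has finitely many zeros. We call a real $U$ regular if (I) holds there.

\emph{(ii) Continuity.} Let regular values $U_j$ converge to a regular value $U$. The corresponding steady states obey Eq.~(\ref{dominated}), so each of their weak-$*$ limit points is admissible. Such a limit point is stationary at $U$, because
\[
\|\alpha_t^{U_j}(A)-\alpha_t^U(A)\|\le2t\,|U_j-U|\,\|W\|\,\|A\| .
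\]
By Result 1 it is the steady state at $U$. Thus $\rho_S(U)$ is continuous on the regular values.

\emph{(iii) Analyticity.} Fix $A\in\cA$ and any real $U_0$, and put
\[
F(z,U)=z\,\langle0|(z-L(U))^{-1}|A\rangle .
\]
For real $U$ and $\Re z>0$, $F/z$ is the Laplace transform of Eq.~(\ref{rep}) with $\rho=1/D$. This is clear for large $\Re z$ and extends by meromorphic continuation. For regular $U$ it follows that $F(z,U)\to\Tr[\rho_S(U)A]$ as $z\downarrow0$.

Take a small circle around $z=0$ that avoids the spectrum of $L(U_0)$. For complex $U$ near $U_0$, the associated spectral projection has fixed finite rank and is analytic in $U$ \cite[Sec.~VII.1]{Kato}. Cramer's rule on its range gives, near $(0,U_0)$,
\[
F(z,U)=\frac{\sum_{j\ge0}P_j(U)z^j}{\sum_{j\ge0}Q_j(U)z^j}.
\]
The numerator is analytic, and the denominator is a monic polynomial in $z$ with analytic coefficients. Let $k$ be the smallest index for which $Q_k$ is not identically zero. At a regular $U$ with $Q_k(U)\ne0$, the existence of the limit $z\downarrow0$ forces $P_j(U)=0$ for $j<k$, and
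\[
\Tr[\rho_S(U)A]=P_k(U)/Q_k(U).
\]
The left side is bounded by $\|A\|$, so the right side has no pole at $U_0$. By step (ii) the equality holds at all regular points near $U_0$. The local extensions so obtained agree where they overlap.

\emph{(iv) Taylor coefficients.} The diagonal blocks in Eq.~(\ref{wtilde}) decay exponentially. So does the off-diagonal block, since $Rk_{2t}=Rk_te^{-{\bm K}^\dg t}+e^{-\lambda t}Rk_t$. With $\Pi=1-|0\rangle\langle0|$ we thus have $\|\Pi S_t\|\to0$. There are then a time $t_1$ and a complex disc around $U=0$ on which $\|\Pi e^{t_1L(U)}\|\le1/2$.

Because $e^{tL}|0\rangle=|0\rangle$, we have
\[
\Pi e^{tL}=\Pi e^{tL}\Pi,\qquad e^{(t+s)L}-e^{tL}=(e^{sL}-1)\,\Pi e^{tL}.
\]
The first identity shows that $\Pi e^{tL}$ decays exponentially. The second, used with $0\le s\le t_1$, shows that $e^{tL(U)}$ converges in norm, uniformly on the disc. The limit has the form $|0\rangle\langle\Psi_U|$ with $\langle\Psi_U|0\rangle=1$. By Eq.~(\ref{rep}), $\langle\Psi_U|A\rangle=\Tr[\rho_S(U)A]$ for small real $U$. Also, $\langle\Psi_0|$ represents the Gaussian steady state on all polynomials.

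Consequently $\langle\Psi_0|e^{tL(U)}|A\rangle\to\langle\Psi_U|A\rangle$ uniformly on the disc, and the Taylor coefficients converge by Cauchy's formula. By Eq.~(\ref{dyson}) and the stationarity of $\langle\cdot\rangle_0$, the coefficients at finite $t$ are the integrals in Eq.~(\ref{coeff}). The $\rho^{(n)}$ therefore exist and are the Taylor coefficients of $\rho_S(U)$ at $U=0$.

\emph{(v) Summation.} Mittag-Leffler's theorem states that the summation in Eq.~(\ref{ML}) gives the analytic continuation of a power series at any point $U$ to which it can be continued along the segment $[0,U]$ \cite[Thm.~32]{Hardy}. Together with steps (iii) and (iv), this proves Eq.~(\ref{ML}).

For Eq.~(\ref{geom}) we use a logarithmic change of variable, as in \cite{Barvinok}:
\[
\phi(\zeta)=U\,\frac{\ln(1-q\zeta)}{\ln(1-q)},\qquad\phi(0)=0,\quad\phi(1)=U .
\]
Let $r=(1+q)/2q>1$. For $|\zeta|\le r$ we have $(1-q)/2\le|1-q\zeta|\le2$ and $|\arg(1-q\zeta)|<\pi/2$. Hence $\phi(\zeta)$ lies within a distance $2|U|/|\ln(1-q)|$ of the segment $[0,U]$. For $q$ close to $1$, the function $\rho_S(\phi(\zeta))$ is therefore analytic on $|\zeta|\le r$, and its $k$-th Taylor coefficient is $O(r^{-k})$. Inserting $[-\ln(1-x)]^n=n!\sum_k{k\brack n}x^k/k!$ and setting $\zeta=1$ gives Eq.~(\ref{geom}). This completes the proof.

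\section{Application to standard setups}
\label{sec:examples}

\subsection{The Anderson dot}

Let $\cH_S=\epsilon_0(\hat n_\uparrow+\hat n_\downarrow)+U\hat n_\uparrow\hat n_\downarrow$, with each spin coupled to a left and a right channel of widths $\Gamma_L$ and $\Gamma_R$. The contact operators generate $\cA$, so (I) holds for every $U$. Results 1--3 apply at any bias and any $T_L,T_R>0$, including temperatures far below the Kondo scale.

Being unique, the steady state inherits the spin symmetry of the model. Being strictly positive, it has the form
\begin{equation}
\rho_S=Z^{-1}\exp\bigl[-a_1(\hat n_\uparrow+\hat n_\downarrow)-a_2\,\hat n_\uparrow\hat n_\downarrow\bigr].
\end{equation}
In terms of $\bar n=\langle\hat n_\sigma\rangle$ and $\bar p=\langle\hat n_\uparrow\hat n_\downarrow\rangle$, which are given by Eq.~(\ref{ML}),
\[
a_1=\ln\frac{1-2\bar n+\bar p}{\bar n-\bar p},\qquad
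a_2=\ln\frac{(\bar n-\bar p)^2}{\bar p\,(1-2\bar n+\bar p)} .
\]
Both coefficients are finite and analytic for all real $U$. In particular, the exact dynamics has no bistability and no sharp transition as $U$ is varied.

The coefficient $a_2$ measures the departure from the Gaussian form. To illustrate Eq.~(\ref{coeff}), let $\bar n_0$ be the occupation at $U=0$, and put $\Phi(s)=\langle c_\sigma^\dg(s)c_\sigma\rangle_0\langle c_\sigma(s)c_\sigma^\dg\rangle_0$. Then $\langle\hat n_\sigma(s)\hat n_\sigma\rangle_0=\bar n_0^2+\Phi(s)$. The first-order coefficients of $\bar n$ and $\bar p$ are $-2\bar n_0\int_{-\infty}^0\Im\Phi\,ds$ and $-2\int_{-\infty}^0\Im(2\bar n_0^2\Phi+\Phi^2)\,ds$. Hence
\begin{equation}
a_2=\frac{2U}{\bar n_0^2(1-\bar n_0)^2}\int_{-\infty}^0ds\,\Im\bigl[\Phi(s)^2\bigr]+O(U^2).
\end{equation}

\subsection{An interacting wire}

Consider a finite chain with
\begin{equation}
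\cH_S=-\sum_{j,\sigma}t_j\bigl(c_{j\sigma}^\dg c_{j+1,\sigma}+{\rm h.c.}\bigr)+\mathcal V(\{\hat n_{j\sigma}\}).
\end{equation}
The $t_j$ are real and nonzero, and $\mathcal V$ is any real function of the occupation numbers. This includes Hubbard and long-range Coulomb interactions as well as disorder. Reservoirs are attached at the ends, and we assume that each $c_{1\sigma}$ is proportional to a contact operator.

Condition (I) then always holds. Suppose that $Q$ commutes with $\cH_S$ and with $c_{i\sigma},c^\dg_{i\sigma}$ for all $i\le j$. It then commutes with
\[
Y=[c_{j\sigma},\cH_S]=-t_jc_{j+1,\sigma}-t_{j-1}c_{j-1,\sigma}+[c_{j\sigma},\mathcal V],
\]
where $t_0=0$, and with $P_{j\sigma}=1-2\hat n_{j\sigma}$. Conjugation by $P_{j\sigma}$ reverses the sign of the last term of $Y$ and leaves the others unchanged. So $Q$ commutes with $t_jc_{j+1,\sigma}+t_{j-1}c_{j-1,\sigma}$, and hence with $c_{j+1,\sigma}$. The same holds for the adjoints. By induction $Q$ commutes with all of $\cA$.

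If the interaction is confined to a central segment, the outer sites can be counted as part of the leads. Their self-energies are then finite continued fractions in $\omega$, and a single extra site gives a Lorentzian level width. The results thus also cover such energy-dependent couplings.

\subsection{Reservoirs in mutual equilibrium}

Let all $T_a=T$ and $\mu_a=\mu$, and assume (I). We show that $\varphi_*$ is the thermal state of the coupled system. Its restriction $\rho_S$ is then the mean-force Gibbs state \cite{TMCA}, at any coupling and interaction strength.

Choose ${\bm h}$ as in Section 3.3. The map $j(x,f)=f+1_{s<0}{\bm V}^\dg e^{{\bm K}^\dg s}x$ is an isometry from $\mathfrak h$ into $L^2(\mathbb R;\mathbb C^M)$, and $jw_t=\theta_tj$. It embeds $\cO$ in $\cF(\mathbb R)$, which is the scattering-state representation of the noninteracting problem. The state $\Omega\circ j$ is the Gaussian steady state, so $\Omega\circ j\le D^2\Omega$ by Eq.~(\ref{dominated}).

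In this representation the interaction is the bounded, gauge-invariant perturbation $Uj(W)$. By Araki's perturbation theory \cite[Sec.~5.4.1]{BR}, the interacting thermal (KMS) state at $(T,\mu)$ is stationary, even, and normal with respect to $\Omega$ on $\cF(\mathbb R)$. By (P1) it is a norm limit of positive functionals bounded by multiples of $\Omega$. Its pullback to $\cO$ is therefore admissible and stationary, and it equals $\varphi_*$ by Result 1.

\section{Conclusions and outlook}
\label{sec:concl}

For a finite interacting electron system between wide-band reservoirs at positive temperatures, relaxation to a unique NESS is decided by the finite algebraic condition (I). Neither the interaction nor the coupling has to be small. The reduced density matrix converges exponentially and is given by Eqs.~(\ref{ML}) and (\ref{geom}). Besides the interaction itself, these formulas need only the one-particle Green functions that determine the Gaussian result of \cite{DSH}. Since $\rho_S$ is strictly positive, the effective Hamiltonian $-\ln\rho_S$ and the entropy $-\Tr\rho_S\ln\rho_S$ are analytic in $U$ wherever (I) holds.

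The results have three limitations. First, the proof gives no explicit value for the rate $\kappa$ or for the parameter $q$, and it does not apply at zero temperature. Second, leads of strictly finite bandwidth are not covered. They can support bound states \cite{DharSen,MCP}, so Result 1 cannot hold for them as stated, and we have not settled the conjecture of \cite{MCP} for such leads. Third, we have not treated phonons. For an anharmonic network the bound (P3), which relies on the finite dimension of the system, would have to be replaced by an energy estimate.

\appendix
\section{Properties of the reservoir state}

\emph{Proof of (P1).} Let $\sigma_r$ be the automorphism group that fixes $\cA$ and multiplies the frequency-$\omega$ component of channel $a$ by $e^{ir\varepsilon_a(\omega)}$, where $\varepsilon_a=\ln[(1-n_a)/n_a]$. This function is finite because $0<n_a<1$. The extended state $\Omega$ is the KMS state of $\sigma_r$ at inverse temperature one. For any element $y$, the elements
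\[
z=\sqrt{n/\pi}\int dr\,e^{-nr^2}\sigma_r(y)
\]
are entire analytic for $\sigma_r$ and converge to $y$ in norm as $n\to\infty$. They have the parity of $y$, and they lie in $\cF(\mathbb R)$ if $y$ does.

By Tomita--Takesaki theory \cite{BR}, $z|\Omega\rangle=z'|\Omega\rangle$ with $z'=J\sigma_{i/2}(z^\dg)J$, where $J$ is the modular conjugation. The operator $z'$ is bounded and commutes with the whole algebra. For $Y\ge0$ this gives
\[
\Omega(z^\dg Yz)=\bigl\|z'\,Y^{1/2}|\Omega\rangle\bigr\|^2\le\|z'\|^2\,\Omega(Y).
\]
The same constant serves for $\theta_s(z)$, because $\Omega$ is shift invariant.

\medskip
\emph{Proof of (P2).} It is enough to take $b$ even and $\varphi=\Omega(y^\dg\cdot y)$, with $y$ a polynomial in compactly supported fields. For large $s$, $\theta_s(b)$ commutes with $y$, so $\varphi(\theta_sb)=\Omega(y^\dg y\,\theta_sb)$.

Apply Wick's theorem to a term $\gamma(u_1)\cdots\gamma(u_k)$ of $y^\dg y$. The pairings that do not connect it to $\theta_s(b)$ give $\Omega(\gamma(u_1)\cdots\gamma(u_k))\,\Omega(b)$. By Eq.~(\ref{twopoint}), contracting $\gamma(u_i)$ with an operator in $\cF([s,\infty))$ amounts to taking $i/2$ times the graded commutator with $\gamma(0,p_i)$, where $p_i=1_{[s,\infty)}\,iBf_i$. This operation has norm at most $\|p_i\|$, which tends to zero because $Bf_i$ is square integrable. The remaining pairings form finitely many terms, each containing at least one such operation. They therefore vanish as $s\to\infty$, uniformly for $\|b\|\le1$.

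\medskip
\emph{Proof of (P3).} Let $A\ge0$ be even. Equation (\ref{twirl}), applied to the system modes, gives
\[
A\le\sum_m m^\dg Am=D^2\,b_1 .
\]
By Eq.~(\ref{causal}), $\Omega(\alpha_tA)\le D^2\,\Omega(\theta_tb_1)=D^2\,\Omega(A)$. A general $A\ge0$ may be replaced by its even part, which is also positive.

By (P1), an admissible $\varphi$ is a norm limit of positive functionals bounded by multiples of $\Omega$. The inequality just proved shows that the same is true of $\varphi_t$. Hence $\varphi_t$ is normal, and it is even because $\alpha_t$ preserves parity.

\end{document}
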